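\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\Y}{\mathcal Y}
\newcommand{\Lag}{\mathcal L}
\newcommand{\Id}{{\rm Id}}
\newcommand{\Sp}{{\rm Sp}}
\newcommand{\PSp}{{\rm PSp}}
\newcommand{\PO}{{\rm PO}}
\newcommand{\SL}{{\rm SL}}
\newcommand{\Cr}{{\rm Cr}}
\newcommand{\diag}{{\rm diag}}
\newcommand{\Ds}{\mathcal D^{\rm sing}}
\newcommand{\ub}{\underline b}
\newcommand{\uc}{\underline c}
\newcommand{\ud}{\underline d}
\newcommand{\w}{\mathbf w}
\newcommand{\iv}[1]{(\!(#1)\!)}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{introtheorem*}{Theorem}
\newtheorem*{introprop*}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
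\newtheorem{example}[thm]{Example}

\title[Arc coordinates by linear algebra]{Arc coordinates for maximal representations\\ by linear algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Magnani parametrized the right-angled hexagons in the Siegel space of $\Sp(4,\R)$, the maximal representations of $W_3=\mathbb Z/2*\mathbb Z/2*\mathbb Z/2$ into $\PSp^{\pm}(4,\R)$, and their restrictions to the fundamental group of a pair of pants. We give a short, elementary proof of these results. A hexagon is encoded by three positive definite matrices, and all the dynamics follows from one inequality between quadratic forms. The proof determines the fibres of the parametrizations exactly. It shows that, over certain degenerate hexagons, one identification must be added to the original statements.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Maximal representations and their coordinates}

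Maximal representations of a surface group into $\PSp(2n,\R)$ generalize the holonomies of hyperbolic structures, which form the case $n=1$. By a theorem of Burger, Iozzi and Wienhard \cite[Theorem 8]{BIW}, they can be recognized by an equivariant, order preserving map from the circle to the space of Lagrangians. Several coordinate systems on Teichm\"uller space extend to them: Fenchel--Nielsen coordinates by work of Strubel \cite{Str}, and shear coordinates by work of Alessandrini, Guichard, Rogozinnikov and Wienhard \cite{AGRW}.

Arc coordinates, which come from cutting a surface into right-angled hexagons, were taken up by Magnani \cite{Mag,MagT} for a pair of pants and $n=2$. Her construction starts from a right-angled hexagon in the Siegel space. Reflections in three alternate sides define a representation of
$$W_3=\langle s_1,s_2,s_3\mid s_1^2=s_2^2=s_3^2=1\rangle,$$
which she calls maximal. She then restricts it to the subgroup $\Gamma_{0,3}=\langle s_1s_2,s_2s_3\rangle$ of even words, the fundamental group of the pair of pants. The conjugacy classes of these restrictions form a set $\chi^{\mathcal S}$. Her main theorem is a parametrization of $\chi^{\mathcal S}$.

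\subsection{The results}

We prove that theorem together with the three results on which it rests. Definitions are recalled in the text.

\begin{introtheorem*}[see \ref{thm:hex}]
Ordered right-angled hexagons modulo $\PSp(4,\R)$ are in bijection with the space $\mathcal A=\overline{\mathfrak a}^3\times[0,2\pi)^2/_\sim$ of three vectorial lengths and two angles.
\end{introtheorem*}

\begin{introprop*}[see \ref{prop:max}]
The restriction to $\Gamma_{0,3}$ of a maximal representation of $W_3$ is maximal and Shilov hyperbolic, and it determines the hexagon.
\end{introprop*}

A point of Magnani's parameter space $\mathcal S\subset\mathcal A\times\mathcal K^3$ records a hexagon and three reflections. Let $\overline{\mathcal S}$ be the quotient of $\mathcal S$ in which the reflections are taken up to simultaneous conjugation by the stabilizer of the hexagon.

\begin{introtheorem*}[see \ref{thm:W3} and \ref{thm:main}]
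The set $\chi^{\max}(W_3,\PSp^\pm(4,\R))$ is parametrized bijectively by $\overline{\mathcal S}$. The set $\chi^{\mathcal S}$ is parametrized bijectively by $\overline{\mathcal S}/_\sim$, where $\sim$ is Magnani's relation \eqref{eq:sim}.
\end{introtheorem*}

These statements are Theorem 4.25, Proposition 7.14 and Theorems 7.16 and 7.18 of \cite{Mag}, with one correction: there the last two have $\mathcal S$ in place of $\overline{\mathcal S}$. The two spaces agree except over a set $\Ds$ of hexagons, those that lie in a maximal polydisk and have a reflecting side of singular length. Away from $\Ds$ we obtain the original statements verbatim. Over every point of $\Ds$ the original parametrizations are surjective but not injective (Example \ref{ex}), so the correction is necessary.

The proof is shorter than that of \cite{Mag} in three places.
\begin{enumerate}
\item In \cite{Mag} hexagons are studied through quintuples of Lagrangians and polygonal chains in $\HH^2$, and are divided into eight types. Here a hexagon is an arbitrary triple of positive definite matrices modulo $\PO(2)$. Polar coordinates then give $\mathcal A$, with all its degenerations at once.
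\item The proof of the Proposition in \cite{Mag} uses a classification of the isometries of a tube, a criterion of Strubel for maximality, and the theorem that maximal representations are Shilov hyperbolic on non-peripheral elements. A boundary map is also built, by an induction and an extension argument from \cite{BIW}. We replace all of this by the inequality \eqref{eq:key}, which gives a formula for the boundary map.
\item The identifications caused by restriction to $\Gamma_{0,3}$ come from a short computation with involutions, in place of an analysis of reflected polygonal chains.
\end{enumerate}
We use no theorem about maximal representations. The inputs are linear algebra, the Farey tessellation, and the basic facts on Lagrangians listed in Section \ref{sec:prelim}.

The definitions and parameter spaces are Magnani's, and the tools also have precedents. Positive definite matrices modulo the orthogonal group serve as coordinates in \cite{AGRW}. The quadratic form of a pair of Lagrangians is familiar from Hamiltonian dynamics \cite{LW}. Burelle and Treib \cite{BT} use it for Schottky groups, whose maximality they prove by ping-pong on intervals of Lagrangians, and Davalo \cite{Dav} derives the Anosov property from nested quadrics. Section \ref{sec:ineq} combines these ideas with the classical summation argument for a Lyapunov function.

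\subsection{Organization of the paper}
Section \ref{sec:prelim} fixes notation. Section \ref{sec:hex} treats hexagons and Section \ref{sec:refl} the reflections in their sides. Section \ref{sec:rep} proves the results on representations.

\section{Preliminaries}\label{sec:prelim}

\subsection{Lagrangians}
On $\R^4=\R^2\oplus\R^2$ let $\omega((x,y),(x',y'))=x^Ty'-y^Tx'$. A matrix is \emph{antisymplectic} if it changes the sign of $\omega$. We put $G=\PSp(4,\R)$, and write $G^\pm=\PSp^\pm(4,\R)$ for the group of symplectic and antisymplectic matrices modulo $\pm\Id$.

Let $\Lag$ be the compact space of Lagrangians and $\infty=\R^2\oplus0$. A symmetric matrix $X$ stands for the Lagrangian $\{(Xy,y)\}$; these are all the Lagrangians transverse to $\infty$. We write $X<Y$ if $Y-X$ is positive definite. A triple is \emph{maximal} if it lies in the $G$-orbit of $(\infty,0,\Id)$, and a tuple is maximal if all its ordered subtriples are. Put $\iv{P,Q}=\{l\in\Lag\mid (P,l,Q)\text{ maximal}\}$. The following facts are standard (see \cite[\S2.1]{FP} and \cite[\S4.1]{BT}).
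\begin{enumerate}
\item[(M1)] $G$ is transitive on transverse pairs, and maximality is invariant under cyclic permutations.
\item[(M2)] $(\infty,X_1,\dots,X_m)$ is maximal if and only if $X_1<\dots<X_m$.
\item[(M3)] If $X<Z$, then $\iv{X,Z}=\{Y\mid X<Y<Z\}$.
\end{enumerate}
The stabilizer of $(\infty,0,\Id)$ is $\PO(2)$, embedded in $G$ by $k\mapsto\diag(k,k)$ and acting by $X\mapsto kXk^T$. Hence every maximal quadruple can be moved to $(0,\Id,Y,\infty)$ with $Y>\Id$ diagonal. The antisymplectic matrix $R_{st}=\diag(-\Id,\Id)$ acts by $X\mapsto-X$, so antisymplectic maps reverse the order of maximal triples.

\subsection{Orthogonal tubes}
Transverse Lagrangians $P,Q$ are the endpoints of an \emph{$\R$-tube} $\Y_{P,Q}$ in the Siegel space, a $G$-translate of $\Y_{0,\infty}=\{iY\mid Y>0\}$. Only the endpoints will matter. The \emph{cross-ratio} of four pairwise transverse Lagrangians is a matrix whose conjugacy class is $G$-invariant. It is given by \cite[Lemma 4.2]{BP}
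$$\Cr(X_1,X_2,X_3,X_4)=(X_1-X_2)^{-1}(X_4-X_2)(X_4-X_3)^{-1}(X_1-X_3),$$
where an entry $\infty$ is treated as the limit of $t\,\Id$. Orthogonality of tubes is a symmetric relation with the following description \cite[Definition 4.14]{BP}: $\Y_{P,Q}\perp\Y_{X,X'}$ when the endpoints can be named so that $(P,X,Q,X')$ is maximal with cross-ratio $2\,\Id$. Since $\Cr(0,X,\infty,X')=\Id-X^{-1}X'$,
\begin{equation}\label{eq:orth}
\text{the tubes orthogonal to $\Y_{0,\infty}$ are the tubes $\Y_{-A,A}$ with $A>0$.}
\end{equation}
Let $\sigma_{P,Q}$ be the linear map equal to $-1$ on $P$ and to $1$ on $Q$. By \eqref{eq:orth}, the condition on the cross-ratio says that $\sigma_{P,Q}X=X'$. Note that $\sigma_{-A,A}(x,y)=(Ay,A^{-1}x)$, which acts by $X\mapsto AX^{-1}A$.

\begin{lem}[\cite{FP}]\label{lem:perp}
If $(P,Q,P',Q')$ is maximal, exactly one tube is orthogonal to both $\Y_{P,Q}$ and $\Y_{P',Q'}$. It has one endpoint in $\iv{P,Q}$ and one in $\iv{P',Q'}$.
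\end{lem}

\begin{proof}
Move the quadruple to $(\infty,0,\Id,V)$. The tube must be $\Y_{-A,A}$ with $A>0$ and $V=\sigma_{-A,A}(\Id)=A^2$. The only candidate is $A=\sqrt V$, and it works because $-A<0<\Id<A<V$.
\end{proof}

\section{Parameters for right-angled hexagons}\label{sec:hex}

\subsection{Hexagons as triples of matrices}

\begin{definition}
An \emph{ordered right-angled hexagon}, or \emph{hexagon} for short, is a sequence of tubes $\Y_k=\Y_{l_k^-,l_k^+}$, $k\in\mathbb Z/6$, such that $\Y_k\perp\Y_{k+1}$ and
\begin{equation}\label{eq:12}
(l_1^-,l_6^+,\ l_2^-,l_1^+,\ l_3^-,l_2^+,\ l_4^-,l_3^+,\ l_5^-,l_4^+,\ l_6^-,l_5^+)
\end{equation}
is maximal. The set of hexagons is denoted by $\mathcal H$.
\end{definition}

The tubes determine the labelling of their endpoints, and the definition is invariant under the shift $k\mapsto k+1$. We put $\mathcal Q_k=(l_k^-,l_{k-1}^+,l_{k+1}^-,l_k^+)$.

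\begin{lem}\label{lem:six}
Every maximal $6$-tuple is the tuple $(l_1^-,l_1^+,l_3^-,l_3^+,l_5^-,l_5^+)$ of exactly one hexagon. The same holds for the even sides.
\end{lem}

\begin{proof}
The even sides must be the common perpendiculars of Lemma \ref{lem:perp}. We check that \eqref{eq:12} is then maximal. Assume $(l_1^-,l_1^+)=(\infty,0)$. Then $0<l_2^+<l_3^+<l_5^-<l_6^-$, and \eqref{eq:orth} gives $l_6^+=-l_6^-<-l_2^+=l_2^-<0$. So $\mathcal Q_1$ is maximal, and by symmetry so are $\mathcal Q_3$ and $\mathcal Q_5$. By (M3) the last eleven entries of \eqref{eq:12} increase, and (M2) applies. The second statement follows by shifting indices.
\end{proof}

\begin{prop}\label{prop:triple}
The set $\mathcal H/G$ is in bijection with the triples $(\mathbf b,\mathbf c,\mathbf d)$ of positive definite $2\times2$ matrices, modulo simultaneous conjugation by $\PO(2)$. The odd sides of the hexagon of $(\mathbf b,\mathbf c,\mathbf d)$ have endpoints
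\begin{equation}\label{eq:normal}
(\infty,0,U,\Id,C,V),\qquad U=e^{-2\mathbf b},\quad C=e^{\mathbf c},\quad V=C^{1/2}e^{2\mathbf d}C^{1/2}.
\end{equation}
The stabilizer of this hexagon is the stabilizer of the triple in $\PO(2)$.
\end{prop}

\begin{proof}
A maximal $6$-tuple can be moved to the form $(\infty,0,U,\Id,C,V)$, by an element that is unique up to $\PO(2)$. Such a tuple is maximal exactly when $0<U<\Id<C<V$, that is, when $U,C,V$ are as in \eqref{eq:normal} with $\mathbf b,\mathbf c,\mathbf d>0$. This change of variables is bijective and $\PO(2)$-equivariant. Now apply Lemma \ref{lem:six}.
\end{proof}

\subsection{Arc coordinates}
Let $\overline{\mathfrak a}=\{(x_1,x_2)\mid x_1\ge x_2>0\}$. It is the union of $\mathfrak a=\{x_1>x_2>0\}$ and $\mathfrak d=\{x_1=x_2>0\}$. Angles are taken modulo $2\pi$.

\begin{definition}
The space $\mathcal A$ consists of the points $(\ub,\uc,\ud,\alpha_1,\alpha_2)\in\overline{\mathfrak a}^3\times[0,2\pi)^2$ modulo the following moves:
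\begin{enumerate}
\item[(0)] replace $(\alpha_1,\alpha_2)$ by $(-\alpha_1,-\alpha_2)$;
\item[(i)] if $\ub\in\mathfrak d$, change $\alpha_1$ arbitrarily;
\item[(ii)] if $\uc\in\mathfrak d$, change the two angles keeping $\alpha_1+\alpha_2$ fixed;
\item[(iii)] if $\ud\in\mathfrak d$, change $\alpha_2$ arbitrarily.
\end{enumerate}
Let $\mathcal D\subset\mathcal A$ be the set of points having a representative with $\alpha_1,\alpha_2\in\{0,\pi\}$, and let $\mathcal D_{\HH^2}\subset\mathcal D$ be the set where $\ub,\uc,\ud\in\mathfrak d$.
\end{definition}

Put $r=\diag(-1,1)\in\PO(2)$ and, for $\underline x\in\overline{\mathfrak a}$,
$$M(\underline x,\theta)=\frac{x_1+x_2}2\,\Id+\frac{x_1-x_2}2\begin{pmatrix}\cos\theta&\sin\theta\\ \sin\theta&-\cos\theta\end{pmatrix}.$$
For each $p\in\mathcal A$ fix a representative, with $\alpha_1,\alpha_2\in\{0,\pi\}$ if $p\in\mathcal D$. Let $H_p$ be the hexagon of the triple
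\begin{equation}\label{eq:coords}
\mathbf b=M(\ub,\pi-\alpha_1),\qquad\mathbf c=M(\uc,0),\qquad\mathbf d=M(\ud,\pi+\alpha_2).
\end{equation}

\begin{thm}\label{thm:hex}
The map $p\mapsto H_p$ induces a bijection $\mathcal A\to\mathcal H/G$. The stabilizer $G_p$ of $H_p$ is trivial if $p\notin\mathcal D$, is $\{\Id,r\}$ if $p\in\mathcal D\setminus\mathcal D_{\HH^2}$, and is $\PO(2)$ if $p\in\mathcal D_{\HH^2}$.
\end{thm}

\begin{proof}
Every positive definite matrix is $M(\underline x,\theta)$, where $\underline x$ lists its eigenvalues. The angle $\theta$ is determined if $\underline x\in\mathfrak a$ and arbitrary if $\underline x\in\mathfrak d$. The group $\PO(2)$ acts on $\theta$ faithfully, by all the maps $\theta\mapsto\pm\theta+t$, and $r$ acts by $\theta\mapsto-\theta$.

Up to a common translation, the angles $\theta_b,\theta_c,\theta_d$ of a triple are described by
$$\alpha_1=\pi+\theta_c-\theta_b,\qquad\alpha_2=\pi+\theta_d-\theta_c.$$
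The action of $r$ is move (0). The freedom in $\theta_b$, $\theta_c$ or $\theta_d$, when the corresponding matrix is scalar, is move (i), (ii) or (iii). So Proposition \ref{prop:triple} gives the bijection.

An element of $\PO(2)$ fixes the triple exactly when it fixes each angle that is determined. If no angle is determined, this is no condition. Otherwise there is at most one non-trivial such element. It exists exactly when the determined angles agree modulo $\pi$, that is, when $p\in\mathcal D$, and for our representative it is $r$.
\end{proof}

\begin{remark}
These are the coordinates of \cite{Mag}. Indeed $l_2^+=e^{-\mathbf b}$, $l_5^-=e^{\mathbf c}$ and $l_6^-=C^{1/2}e^{\mathbf d}C^{1/2}$, and substituting \eqref{eq:coords} gives the matrices $A,C,D$ of \cite[Proposition 4.15]{Mag}.
\end{remark}

\section{Reflections in the sides of a hexagon}\label{sec:refl}

\subsection{The reflection set of a side}
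A \emph{reflection} is an element of $G^\pm$ represented by an antisymplectic matrix with square $\Id$. For a hexagon $H$, let $\mathcal R_k(H)$ be the set of reflections that fix $l_k^-$ and $l_k^+$, exchange the endpoints of $\Y_{k-1}$, and exchange those of $\Y_{k+1}$. Put
$$\mathcal K=\{\diag(-K,K)\mid K\in{\rm O}(2),\ K^2=\Id\}/\pm\Id,\qquad R_{ex}=\diag(-r,r).$$
(If square $-\Id$ is allowed for reflections, allow $K^2=-\Id$ as well; the arguments are unchanged.)

A \emph{frame} of the side $\Y_k$ is an element $g\in G$ with $g\mathcal Q_k=(0,\Id,Y,\infty)$ and $Y$ diagonal. By \eqref{eq:orth},
\begin{equation}\label{eq:frame}
g(l_{k-1}^-,l_{k-1}^+,l_{k+1}^-,l_{k+1}^+)=(-\Id,\Id,Y,-Y).
\end{equation}
The side is \emph{singular} if $Y$ is scalar. This does not depend on the frame.

\begin{lem}\label{lem:refl}
Let $g$ be a frame of $\Y_k$. Then $g\,\mathcal R_k(H)\,g^{-1}$ equals $\mathcal K$ if $\Y_k$ is singular, and $\{R_{st},R_{ex}\}$ otherwise.
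\end{lem}

\begin{proof}
An antisymplectic matrix fixing $0$ and $\infty$ has the form $\diag(-K,K^{-T})$ and acts by $X\mapsto-KXK^T$. It exchanges $\pm\Id$ if and only if $K$ is orthogonal. It then exchanges $\pm Y$ if and only if $K$ commutes with $Y$, and it is an involution if and only if $K^2=\Id$. The orthogonal matrices commuting with a non-scalar diagonal matrix are $\pm\Id$ and $\pm r$.
\end{proof}

\subsection{Singular sides in coordinates}
For $p\in\mathcal A$, let $F(p)$ list the logarithms of the eigenvalues of $\Cr(U,\Id,C,V)$ in decreasing order. This is the vector $F_{\ub,\ud,\alpha_1,\alpha_2}(\uc)$ of \cite[Definition 5.10]{Mag}.

\begin{lem}\label{lem:sing}
The sides $\Y_6,\Y_2,\Y_4$ of $H_p$ are singular exactly when $\ud,\ub,F(p)$, respectively, lie in $\mathfrak d$. If all three are singular, then $p\in\mathcal D_{\HH^2}$.
\end{lem}

\begin{proof}
The cross-ratio of \eqref{eq:frame} is $(Y+\Id)^2(4Y)^{-1}$, and $y\mapsto(y+1)^2/4y$ is an increasing bijection of $(1,\infty)$. So $\Y_k$ is singular exactly when this cross-ratio has equal eigenvalues. By \eqref{eq:normal}, for $k=6,2,4$ it is conjugate to
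$$\Cr(C,V,\infty,0)=(\Id-V^{-1}C)^{-1},\qquad\Cr(\infty,0,U,\Id)=(\Id-U)^{-1},\qquad\Cr(U,\Id,C,V).$$
Since $V^{-1}C$ is conjugate to $e^{-2\mathbf d}$ and $U=e^{-2\mathbf b}$, the first claim follows. If $\ub=(b,b)$ and $\ud=(d,d)$, the third matrix is a positive multiple of $(e^{2d}\Id-C^{-1})(C-e^{-2b}\Id)$. Its eigenvalues are a strictly increasing function of those of $C$, so they coincide only if $\uc\in\mathfrak d$.
\end{proof}

\begin{lem}\label{lem:commute}
Every side of $H_p$ has a frame that commutes with all elements of $G_p$.
\end{lem}

\begin{proof}
We may assume $p\in\mathcal D$. Then each endpoint is fixed by $r$, so it is $\infty$ or a diagonal matrix. The symplectic matrices with four diagonal blocks commute with $r$. They form a group $\SL(2,\R)\times\SL(2,\R)$ acting on the two diagonal entries by independent M\"obius transformations, so this group contains a frame. If $p\in\mathcal D_{\HH^2}$, the finite endpoints are scalar and we take the two factors equal. The blocks are then scalar, and the frame commutes with $\PO(2)$.
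\end{proof}

\section{Parameters for maximal representations}\label{sec:rep}

\subsection{Maximal representations}
Let $W_3$ act on $\HH^2$ by the reflections in the sides of an ideal triangle $T$, numbered counterclockwise. On $\Gamma_{0,3}$ this action is the finite area hyperbolization of the pair of pants.

\begin{definition}
A representation $\Gamma_{0,3}\to G$ is \emph{maximal} if there is an equivariant, right continuous map $\xi:S^1\to\Lag$ sending positively oriented triples to maximal triples. It is \emph{Shilov hyperbolic} if the image of every non-trivial element is conjugate to some $\diag(A,A^{-T})$, where all eigenvalues of $A$ have modulus greater than $1$.
\end{definition}

\begin{definition}\label{def:W3}
A representation $\rho:W_3\to G^\pm$ is \emph{maximal} if there is a hexagon $H$ with $\rho(s_i)\in\mathcal R_{2i-2}(H)$ for $i=1,2,3$. We call $\Y_6,\Y_2,\Y_4$ the \emph{mirrors} of $s_1,s_2,s_3$. The set of $G$-conjugacy classes of maximal representations is $\chi^{\max}(W_3,G^\pm)$.
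\end{definition}

In \cite[Definition 7.7]{Mag} one starts from a maximal $6$-tuple of endpoints of the mirrors and draws the common perpendiculars. By Lemma \ref{lem:six} the two definitions agree.

\subsection{An inequality between quadratic forms}\label{sec:ineq}
For transverse $P,Q$ put $q_{P,Q}(v)=\omega(\sigma_{P,Q}v,v)$. Then $q_{Q,P}=-q_{P,Q}$ and
\begin{equation}\label{eq:q}
q_{0,\infty}(x,y)=2x^Ty,\qquad q_{-A,A}(x,y)=y^TAy-x^TA^{-1}x.
\end{equation}
By the first formula and (M1), the interval $\iv{P,Q}$ consists of the Lagrangians on which $q_{P,Q}$ is positive definite.

Fix $\rho$ and $H$ as in Definition \ref{def:W3}. For $(P,Q)=(l_{2i-2}^-,l_{2i-2}^+)$ put $q_i=q_{P,Q}$ and $I_i=\iv{P,Q}$. Let $\widehat I_i\supset I_i$ be the compact set of Lagrangians on which $q_i\ge0$. Every triple in $I_1\times I_2\times I_3$ is maximal, as one sees from (M2) and (M3) after moving $l_6^-$ to $\infty$. Vectors $\rho(w)v$ are defined up to sign, which will not matter.

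\begin{lem}
There is $\varepsilon>0$ such that
\begin{equation}\label{eq:key}
q_i(\rho(s_i)v)\ \ge\ q_j(v)+\varepsilon|v|^2\qquad\text{for all }i\ne j,\ v\in\R^4.
\end{equation}
\end{lem}

\begin{proof}
The map $\rho(s_i)$ is antisymplectic and commutes with the involution $\sigma_{P,Q}$ of its mirror, so $q_i\circ\rho(s_i)=-q_i$. It remains to show that $-q_i-q_j$ is positive definite. By symmetry we may assume $\{i,j\}=\{1,2\}$ and $(l_1^-,l_1^+)=(\infty,0)$. Then $q_1=q_{D,-D}$ and $q_2=q_{-A,A}$ with $0<A<D$, and \eqref{eq:q} gives
$$(-q_1-q_2)(x,y)=y^T(D-A)y+x^T(A^{-1}-D^{-1})x.$$
Both matrices are positive definite.
\end{proof}

Let $\partial W_3$ be the space of infinite reduced words $\w=s_{i_1}s_{i_2}\cdots$, with the product topology. Write $w_k=s_{i_1}\cdots s_{i_k}$ and define
$$E(\w)=\{v\in\R^4\mid\rho(w_k)^{-1}v\to0\text{ as }k\to\infty\}.$$

\begin{lem}\label{lem:limit}
The space $E(\w)$ is a Lagrangian in $I_{i_1}$, and it is the only point of $\bigcap_{k\ge0}\rho(w_k)\widehat I_{i_{k+1}}$. The map $E:\partial W_3\to\Lag$ is continuous and $W_3$-equivariant.
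\end{lem}

\begin{proof}
By \eqref{eq:key}, $\rho(s_i)\widehat I_j\subset I_i$ for $i\neq j$. Hence the compact sets $\rho(w_k)\widehat I_{i_{k+1}}$ are nested, and their intersection is a non-empty subset of $I_{i_1}$. Let $l$ be a point of it and $v\in l$. Put $v_k=\rho(w_k)^{-1}v$ and $t_k=q_{i_{k+1}}(v_k)\ge0$. Then \eqref{eq:key} reads
$$t_{k-1}\ge t_k+\varepsilon|v_k|^2.$$
So $\sum|v_k|^2$ converges, and $l\subset E(\w)$. On the other hand $E(\w)$ is an isotropic subspace, because $\omega(v,v')=\pm\omega(v_k,v_k')\to0$ for $v,v'\in E(\w)$. Therefore $l=E(\w)$.

The nested compact sets shrink to a point and each depends on finitely many letters, so $E$ is continuous. It is equivariant because the long prefixes of $u\w$ are the elements $uw_k$.
\end{proof}

\subsection{The set $\chi^{\mathcal S}$}

\begin{prop}\label{prop:max}
Let $\rho:W_3\to G^\pm$ be maximal, with hexagon $H$. Then $\rho|_{\Gamma_{0,3}}$ is Shilov hyperbolic and maximal, and it determines $H$.
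\end{prop}

\begin{proof}
\emph{Shilov hyperbolicity.} A non-trivial $\gamma\in\Gamma_{0,3}$ is conjugate in $W_3$ to a reduced word $u$ whose first and last letters differ. The Lagrangians $E(uu\cdots)$ and $E(u^{-1}u^{-1}\cdots)$ are $\rho(u)$-invariant. The powers $\rho(u)^{-k}$ tend to $0$ on the first, and the powers $\rho(u)^k$ tend to $0$ on the second. So $\rho(\gamma)$ too preserves two Lagrangians, with eigenvalues of modulus greater than $1$ on one and less than $1$ on the other. They are transverse, and moving them to $\infty$ and $0$ gives the required form.

\emph{The hexagon.} The endpoints $l_1^-\in I_1$ and $l_1^+\in I_2$ are exchanged by both $\rho(s_1)$ and $\rho(s_2)$. Lemma \ref{lem:limit} therefore gives $l_1^-=E(s_1s_2s_1\cdots)$ and $l_1^+=E(s_2s_1s_2\cdots)$. These are the expanded and the contracted Lagrangian of $\rho(s_1s_2)$. Likewise $\rho(s_2s_3)$ determines $l_3^\pm$ and $\rho(s_3s_1)$ determines $l_5^\pm$. Lemma \ref{lem:six} then recovers $H$.

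\emph{Maximality.} The triangles $uT$, $u\in W_3$, form the Farey tessellation, and $\partial W_3$ is the space of ends of its dual tree. Each edge of the tessellation cuts $S^1$ into two half-open arcs $[a,b)$ and $[b,a)$. Given $x\in S^1$, direct every dual edge towards the arc containing $x$. Exactly one edge leaves each vertex of the tree, so all directed rays lead to the same end $\w(x)$.

The map $x\mapsto\w(x)$ is equivariant under $\Gamma_{0,3}$, which preserves orientation. It is right continuous, since each edge keeps its direction when $x$ moves slightly counterclockwise. It is injective, since any two points of $S^1$ are separated by a Farey edge. Thus
$$\xi(x)=E(\w(x))$$
is equivariant and right continuous.

Let $(x_1,x_2,x_3)$ be positively oriented, and let $uT$ be the centre of the tripod spanned by the ends $\w(x_j)$. The points $x_j$ lie behind the three different sides of $uT$. So, after a cyclic permutation, the words $u^{-1}\w(x_j)$ begin with $s_1,s_2,s_3$ if $u$ is even, and with $s_3,s_2,s_1$ if $u$ is odd. By Lemma \ref{lem:limit}, the triple $(\xi(x_1),\xi(x_2),\xi(x_3))$ lies in $\rho(u)(I_1\times I_2\times I_3)$ in the first case and in $\rho(u)(I_3\times I_2\times I_1)$ in the second. As $\rho(u)$ is symplectic in the first case and antisymplectic in the second, the triple is maximal.
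\end{proof}

Restriction therefore defines a map $f$ from $\chi^{\max}(W_3,G^\pm)$ to the set $\chi^{\rm max,Shilov}(\Gamma_{0,3},G)$ of conjugacy classes of maximal Shilov hyperbolic representations. By definition $\chi^{\mathcal S}$ is the image of $f$.

\subsection{Parameter space for $\chi^{\max}(W_3,\PSp^\pm(4,\R))$}

\begin{definition}
Let $\mathcal S$ be the set of $(p,R_1,R_2,R_3)\in\mathcal A\times\mathcal K^3$ such that
$$\ud\in\mathfrak a\Rightarrow R_1\in\{R_{st},R_{ex}\},\quad \ub\in\mathfrak a\Rightarrow R_2\in\{R_{st},R_{ex}\},\quad F(p)\in\mathfrak a\Rightarrow R_3\in\{R_{st},R_{ex}\}.$$
Let $\overline{\mathcal S}$ be its quotient by the identifications
\begin{equation}\label{eq:conj}
(p,R_1,R_2,R_3)\approx(p,hR_1h^{-1},hR_2h^{-1},hR_3h^{-1}),\qquad h\in G_p.
\end{equation}
Let $\Ds$ be the set of $p\in\mathcal D$ for which at least one of $\ud,\ub,F(p)$ lies in $\mathfrak d$.
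\end{definition}

If $p\notin\Ds$, then either $G_p$ is trivial, or $G_p=\{\Id,r\}$ and every $R_i$ is diagonal. So \eqref{eq:conj} identifies nothing, and $\overline{\mathcal S}=\mathcal S$ over $\mathcal A\setminus\Ds$.

For each $p$ choose frames $g_1,g_2,g_3$ of the sides $\Y_6,\Y_2,\Y_4$ of $H_p$ as in Lemma \ref{lem:commute}. Following \cite{Mag}, we associate to $\tau=(p,R_1,R_2,R_3)\in\mathcal S$ the representation
$$\rho_\tau(s_i)=g_i^{-1}R_i\,g_i.$$

\begin{thm}\label{thm:W3}
The map $\tau\mapsto[\rho_\tau]$ induces a bijection $\overline{\mathcal S}\to\chi^{\max}(W_3,\PSp^\pm(4,\R))$.
\end{thm}

\begin{proof}
By Lemmas \ref{lem:refl} and \ref{lem:sing}, the $\rho_\tau$ with first coordinate $p$ are exactly the maximal representations with hexagon $H_p$. By Theorem \ref{thm:hex}, every maximal representation is therefore conjugate to some $\rho_\tau$.

Suppose that $h\in G$ conjugates $\rho_\tau$ to $\rho_{\tau'}$. A representation determines its hexagon by Proposition \ref{prop:max}, so $hH_p=H_{p'}$. Hence $p=p'$ and $h\in G_p$. Finally, $G_p$ commutes with the frames, so conjugation by $G_p$ acts on the parameters by \eqref{eq:conj}.
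\end{proof}

\subsection{Parameter space for $\chi^{\mathcal S}$}
Magnani's equivalence relation on $\mathcal S$ relates only points with the same $p$. It is equality for $p\notin\mathcal D$, and for $p\in\mathcal D$ it is
\begin{equation}\label{eq:sim}
(p,R_1,R_2,R_3)\sim(p,R_1',R_2',R_3')\iff R_1R_2=R_1'R_2'\ \text{ and }\ R_2R_3=R_2'R_3'.
\end{equation}
It is invariant under the action of $G_p$, so it descends to $\overline{\mathcal S}$.

\begin{thm}\label{thm:main}
The map $\tau\mapsto[\rho_\tau|_{\Gamma_{0,3}}]$ induces a bijection $\overline{\mathcal S}/_\sim\to\chi^{\mathcal S}$.
\end{thm}

\begin{proof}
The map is onto by Theorem \ref{thm:W3}. Since the restriction already determines the hexagon, an element conjugating $\rho_\tau|_{\Gamma_{0,3}}$ to $\rho_{\tau'}|_{\Gamma_{0,3}}$ again forces $p=p'$ and lies in $G_p$. So it suffices to show, for $\tau,\tau'$ over the same $p$, that the two restrictions are \emph{equal} if and only if $\tau\sim\tau'$.

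For involutions $a,b,a',b'$ in any group, $ab=a'b'$ is equivalent to $a'a=b'b$. Put $k_i=R_i'R_i\in\PO(2)$. Then the equations in \eqref{eq:sim} say that $k_i$ is independent of $i$. Equality of the restrictions says that $\rho_{\tau'}(s_i)\rho_\tau(s_i)=g_i^{-1}k_ig_i$ is independent of $i$.

Suppose $g_i^{-1}k_ig_i=z$ for all $i$. Then $z$ fixes the endpoints of all three mirrors, so $z\in G_p$ by Lemma \ref{lem:six}. Thus $z$ commutes with the frames, and $k_i=z$ for all $i$. If $p\notin\mathcal D$, then $z=\Id$ and $\tau=\tau'$. In all cases $\tau\sim\tau'$.

Conversely, suppose $p\in\mathcal D$ and $k_i=k$ for all $i$. If $p\in\mathcal D_{\HH^2}$, then $k\in\PO(2)=G_p$. If not, some mirror is non-singular by Lemma \ref{lem:sing}, so $k\in\{\Id,r\}=G_p$. Either way $k$ commutes with the frames, and $g_i^{-1}k_ig_i=k$ for all $i$.
\end{proof}

We finish by showing that neither theorem holds with $\mathcal S$ in place of $\overline{\mathcal S}$.

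\begin{example}\label{ex}
Let $p\in\Ds$, for instance $\ub=\uc=\ud=(1,1)$. Say the mirror of $s_1$ is singular; the other cases are alike. Put
$$K_\pm=\frac1{\sqrt2}\begin{pmatrix}1&\pm1\\ \pm1&-1\end{pmatrix},\qquad \tau_\pm=\big(p,\ \diag(-K_\pm,K_\pm),\ R_{st},\ R_{st}\big)\in\mathcal S.$$
The products $R_1R_2=K_\pm$ are distinct in $\PO(2)$, so $\tau_+\not\sim\tau_-$. But $r\in G_p$ and $rK_+r=K_-$, so $r$ conjugates $\rho_{\tau_+}$ to $\rho_{\tau_-}$. No other choice of frames avoids this. The two representations share a hexagon, agree on $s_2$ and $s_3$, and differ on $s_1$, so their parameters are never related by $\sim$.
\end{example}

\end{document}
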